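\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\X}{\mathrm X}
\newcommand{\T}{\mathrm T}
\newcommand{\HF}{\mathrm H\F_p}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\MM}{\mathbb M}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fib}{fib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
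\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}
\title[Wood's theorem and finite chromatic defect]{Wood's theorem for bounded below spectra of finite chromatic defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bounded below $p$-local spectrum has finite chromatic defect if and only if it is Wood-type. In fact, for each $n$ there is a single finite complex $F_n$ such that a bounded below spectrum $E$ has defect at most $p^n$ exactly when $E\otimes F_n$ is complex-orientable. We determine all the complexes with this property, using a support theory for complex-orientability indexed by the Margolis elements $P_t^s$. Boundedness cannot be dropped: we construct $\mathbb E_2$-rings of finite chromatic defect and $\BP$-nilpotence exponent two that are not Wood-type. This answers two questions of Carrick.
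\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Real $K$-theory has no complex orientation, but by Wood's equivalence
\[\mathrm{ko}\otimes C(\eta)\simeq\mathrm{ku}\]
it acquires one after tensoring with a two-cell complex. The spectrum $\mathrm{tmf}$ behaves similarly \cite{mathew}, and so do the higher real $K$-theories, by a theorem of Meier--Naumann--Noel (see \cite[Example 2.31]{carrick}). Working at a prime $p$, Carrick \cite{carrick} calls a spectrum $E$ \emph{Wood-type} if $E\otimes F$ is complex-orientable for some nonzero finite $\BP$-projective $F$. Here $E\otimes F$ need not be a ring: a spectrum $Z$ is complex-orientable when $Z\to\BP\otimes Z$ has a retraction.

This property has strong consequences. A Wood-type spectrum is $\BP$-nilpotent, it satisfies the telescope conjecture, and its Adams--Novikov spectral sequence has a $\Z$-indexed extension converging to zero \cite{carrick}. The property has also been applied to Borel equivariant cohomology \cite[Examples 6.2.5]{lmn}. The difficulty in verifying it is that one has to find $F$.

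\subsubsection*{Chromatic defect}
A more computable invariant comes from Ravenel's Thom spectra $\X(m)$, which interpolate between $\Sph$ and $\MU$. The \emph{chromatic defect} $\Phi(E)$ is the least $m$ for which $E\otimes\X(m)$ is complex-orientable. Carrick introduced it, computed it in many cases, and showed that Wood-type spectra have finite defect \cite[Corollary 2.35]{carrick}. He asked whether the converse holds \cite[Section 1.2]{carrick}.

The best result in this direction that we know of is \cite[Theorem 4.9]{carrick}. It gives the converse under three hypotheses: $E$ is a homotopy associative ring spectrum, $E$ is an fp spectrum, and the Adams spectral sequence of $E\otimes\BP$ collapses at $E_2$. We show that all three can be replaced by the assumption that $E$ is bounded below, which is part of the definition of an fp spectrum. Moreover, the complex can be chosen independently of $E$.

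\begin{theorem}[\ref{thm:wood}]\label{thm:introwood}
For each $n\ge0$ there is a nonzero finite $p$-local complex $F_n$ with cells in even dimensions such that, for every bounded below $p$-local spectrum $E$,
\[\Phi(E)\le p^n\iff E\otimes F_n\text{ is complex-orientable}.\]
In particular, a bounded below $p$-local spectrum is Wood-type if and only if it has finite chromatic defect.
\end{theorem}

When $p=2$ one may take $F_1=C(\eta)$. Thus Wood's own complex serves for every bounded below spectrum of defect $2$.

\subsubsection*{Margolis homology}
The model for the proof is the freeness criterion of Adams--Margolis \cite{am} and Miller--Wilkerson \cite{mw}. It says that a bounded below module over the algebra $\cP$ of reduced powers is free if and only if it is free over $\F_p[x]/x^p$ for each $x$ in the set
\[\MM=\{P_t^s: 0\le s<t\}.\]
We prove a version for spectra, with complex-orientability in place of freeness. The inductive pattern is that of \cite{mw}; see \cite{palmieri} for its place in stable homotopy theory over the Steenrod algebra.

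It is not enough to apply the algebraic criterion to the homology of $E$. To split $E\to\BP\otimes E$ one must control maps into $E$ from infinite spectra $Y$, and the graded groups $[Y,\BP\otimes E]_*$ are not bounded below even when $E$ is. We therefore treat all $Y$ at once, and replace the degree arguments of the algebraic proof by a Nakayama lemma for functors of $Y$.

\subsection{Main results and outline of the paper}

\subsubsection*{Section 2}
To a spectrum $E$ and a $\BP_*\BP$-comodule $N$ we attach functors $\cH^m(E;N)$ on the homotopy category of spectra. For $N=\BP_*$, their values at $Y$ form the $E_2$-page of the Adams--Novikov spectral sequence for maps $Y\to E$. We show that a bounded below $E$ is complex-orientable if they vanish for $m>0$ whenever $N$ is killed by $(p,v_1,v_2,\ldots)$.

\subsubsection*{Section 3}
We use these functors to define a support. By a \emph{$\BP$-projective} we mean a bounded below spectrum of finite type with projective $\BP$-homology.

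\begin{theorem}[\ref{thm:support}]
Each bounded below $p$-local spectrum $E$ has a support $\supp(E)\subset\MM$, with the following properties.
\begin{enumerate}
\item $E$ is complex-orientable if and only if $\supp(E)$ is empty.
\item If $X$ is a $\BP$-projective, then $\supp(X)$ is the set of $x\in\MM$ such that $H_*(X;\F_p)$ is not free over $\F_p[x]/x^p$.
\item If $X$ is a $\BP$-projective, then $\supp(E\otimes X)=\supp(E)\cap\supp(X)$.
\end{enumerate}
\end{theorem}

\subsubsection*{Section 4}
The support of $\X(p^n)$ is $\{P_t^s\in\MM:t>n\}$. Using Jeff Smith's idempotents, as in \cite[Appendix C]{orange} and \cite[Section 3.3]{carrick}, we find a finite complex with the same support. This proves Theorem \ref{thm:introwood}. It follows that the $\BP$-nilpotence exponent of a bounded below spectrum is bounded in terms of its defect, and that Carrick's conjecture on the telescope conjecture \cite[Conjecture 2.25]{carrick} holds for bounded below spectra. We then show that the condition on the complex is optimal.

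\begin{theorem}[\ref{cor:universal}]
Let $F$ be a finite $\BP$-projective. Then $E\otimes F$ is complex-orientable for all bounded below $E$ with $\Phi(E)\le p^n$ if and only if $H_*(F;\F_p)$ is free over $\F_p[P_t^s]/(P_t^s)^p$ for all $s<t\le n$.
\end{theorem}

\subsubsection*{Section 5}
Without boundedness the converse is false. A degenerate counterexample comes from Ravenel's nonzero $\X(p)$-acyclic spectra (Remark \ref{rmk:acyclic}). These are neither rings nor $\BP$-nilpotent, so one could hope that either condition rescues the statement. The two together do not.

\begin{theorem}[\ref{thm:ring}]
For each $n\ge1$ there is a $p$-local $\mathbb E_2$-ring of chromatic defect $p^n$ and $\BP$-nilpotence exponent $2$ that is not Wood-type.
\end{theorem}

Carrick also asked whether a finite defect is always a lower bound for the $\BP$-nilpotence exponent \cite[Section 1.2]{carrick}. This theorem shows that it is not, and Corollary \ref{cor:exponent2} gives connective counterexamples.

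\subsection{Some questions}
Our ring spectra are glued along maps that we only know to be $\mathbb E_2$, and we have not settled the following.

\begin{question}
Is every $\mathbb E_\infty$-ring of finite chromatic defect Wood-type?
\end{question}

Theorem \ref{thm:introwood} gives a positive answer for algebras over a connective ring of finite defect. We also do not prove \cite[Conjecture 2.25]{carrick} for unbounded spectra; Carrick explains that it would follow from unpublished work of Burklund. Finally, our bound on the exponent is not explicit.

\begin{question}
What is the largest $\BP$-nilpotence exponent of a bounded below spectrum of defect $p^n$?
\end{question}

\section{Orientability and comodules}\label{sec:2}

In this section we reduce complex-orientability to a vanishing statement with coefficients in characteristic $p$. From now on all spectra are $p$-local. A spectrum is $k$-connective if its homotopy vanishes below degree $k$, and we use the same word for graded modules. We write $\Gamma=\BP_*\BP$ and $I=(p,v_1,v_2,\ldots)$, and $H_*$ denotes mod $p$ homology. Comodules are graded left $\Gamma$-comodules.

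\begin{definition}
A spectrum $E$ is \emph{complex-orientable}, or just \emph{orientable}, if $E\to\BP\otimes E$ has a retraction. A \emph{$\BP$-projective} is a bounded below spectrum $X$ of finite type over $\Z_{(p)}$ such that $\BP_*X$ is projective over $\BP_*$. Equivalently, $H_*(X;\Z_{(p)})$ is free.
\end{definition}

This agrees with Carrick's notion of orientability by \cite[Theorem 2.9]{carrick}. Orientable spectra include all $\BP$-modules, and are closed under retracts, sums, and tensoring with any spectrum.

For $p^n\le m<p^{n+1}$, the spectrum $\X(m)$ is a sum of shifts of Ravenel's spectrum $\T(n)$ \cite[6.5.1]{green}. Hence $\Phi(E)$ is infinite or a power of $p$, and $\Phi(E)\le p^n$ exactly when $E\otimes\T(n)$ is orientable.

Let $\overline{\BP}=\fib(\Sph\to\BP)$. The \emph{$\BP$-nilpotence exponent} of $E$ is the least $c$ for which $\overline{\BP}^{\otimes c}\otimes E\to E$ is null. It is subadditive in cofiber sequences and does not increase on passing to retracts \cite[Section 4]{mnn}. It is at most $1$ exactly when $E$ is orientable.

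\subsection{A Nakayama lemma}
We consider contravariant functors from the homotopy category of spectra to abelian groups that carry direct sums to products, and call them simply \emph{functors}. They are additive, and are closed under objectwise kernels, cokernels and images.

\begin{definition}
A functor $G$ is \emph{$k$-connective} if every element of every $G(Y)$ is pulled back along a map from $Y$ to a $k$-connective spectrum.
\end{definition}

If $Z$ is $k$-connective then so is $[-,Z]$. A quotient of a $k$-connective functor is $k$-connective.

\begin{lemma}\label{lem:nakayama}
A functor that is $k$-connective for every $k$ is zero.
\end{lemma}
\begin{proof}
Let $y_0\in G(Y_0)$. Choose inductively maps $g_k:Y_k\to Y_{k+1}$ and elements $y_{k+1}\in G(Y_{k+1})$ such that $Y_{k+1}$ is $(k+1)$-connective and $g_k^*y_{k+1}=y_k$. Let $Y=\bigoplus_kY_k$, and let $g:Y\to Y$ be the shift map defined by the $g_k$. The cofiber of $1-g$ is the telescope of the $Y_k$, which is contractible. So $(1-g)^*$ is an automorphism of $G(Y)=\prod_kG(Y_k)$. It kills $(y_k)_k$, and therefore $y_0=0$.
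\end{proof}

\subsection{Adams--Novikov cohomology with coefficients}
We call a comodule a \emph{lattice} if it is bounded below and projective over $\BP_*$. No finiteness is required. The next lemma is the usual Adams condition (see \cite{hovey}), with connectivity recorded.

\begin{lemma}\label{lem:cover}
Every $k$-connective comodule $N$ is a quotient of a $k$-connective lattice.
\end{lemma}
\begin{proof}
Give $\BP_*\BP\otimes_{\BP_*}N$ the diagonal coaction. It is isomorphic to the extended comodule on $N$, and $\epsilon\otimes1$ identifies its primitives with $N$. Let $a\in N_d$, and let $K$ be the $(d-k)$-skeleton of $\BP$ in an even cell structure. For degree reasons, the primitive corresponding to $a$ lies in $\BP_*K\otimes_{\BP_*}N$. By duality it defines a comodule map $\BP_*(\Sigma^d\mathbb DK)\to N$, whose image contains $a$. The source is a $k$-connective lattice. Now take the sum over all $a$.
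\end{proof}

\begin{construction}
Fix an $\mathbb E_1$-structure on $\BP$ (see \cite{cm}). The functor $\pi_*$ identifies the homotopy category of $\BP$-modules having projective homotopy with the category of projective graded $\BP_*$-modules. We write $W\mapsto\mathbf W$ for its inverse.

Let $W$ be a lattice. Since $\pi_*(\BP\otimes\mathbf W)=\Gamma\otimes_{\BP_*}W$, the coaction is realized by a module map $\psi:\mathbf W\to\BP\otimes\mathbf W$, unique up to homotopy. For $s\ge0$ put
\[R^s(W)=\BP^{\otimes s}\otimes\mathbf W.\]
For $0\le i\le s$, let $d^i:R^s(W)\to R^{s+1}(W)$ insert the unit after the first $i$ factors, and let $d^{s+1}=1\otimes\psi$. By coassociativity, $\sum(-1)^id^i$ makes $R^\bullet(W)$ a cochain complex in the homotopy category of spectra. It is an additive functor of $W$, and $\pi_*R^\bullet(W)$ is the unnormalized cobar complex of $W$.

Let $E$ be a spectrum, and let $W_\bullet$ be a chain complex of lattices with $W_j=0$ for $j\ll0$. Form the total complex
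\[C^m(E;W_\bullet)=\prod_{s-j=m}R^s(W_j)\otimes E,\]
and define functors $\cH^m(E;W_\bullet)$ by $Y\mapsto H^m[Y,C^\bullet(E;W_\bullet)]$.
\end{construction}

We will use the following fact twice. If a double complex of abelian groups has exact rows, indexed by $s\ge0$, and its other differential raises $s$, then its product totalization is exact. Indeed, one constructs the components of a primitive for a cocycle by induction on $s$.

If $W_\bullet$ is exact, it is contractible as a complex of $\BP_*$-modules. Then every row $R^s(W_\bullet)\otimes E$ is contractible, so $\cH^*(E;W_\bullet)=0$. Taking cones, we see that $\cH^*(E;-)$ inverts quasi-isomorphisms.

By Lemma \ref{lem:cover}, the derived category $D^-$ of bounded below comodules is obtained from the homotopy category of these complexes of lattices by inverting quasi-isomorphisms \cite[Section 13.2]{ks}. So $\cH^*(E;-)$ descends to a cohomological functor on $D^-$. In particular, $\cH^m(E;N)$ is defined for every bounded below comodule $N$ and every $m\in\Z$. It is computed from any resolution of $N$ by lattices, and short exact sequences of comodules give long exact sequences of functors.

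\begin{proposition}\label{prop:H}
Let $N$ be a bounded below comodule.
\begin{enumerate}
\item If $E$ is $e$-connective and $N$ is $k$-connective, then $\cH^m(E;N)$ is $(e+k-1)$-connective for every $m$.
\item If $X$ is a $\BP$-projective, then $\cH^m(E\otimes X;N)\cong\cH^m(E;N\otimes_{\BP_*}\BP_*X)$.
\item If $U$ is a bounded below $\BP_*$-module, then $\cH^m(E;\Gamma\otimes_{\BP_*}U)=0$ for $m>0$.
\item If $E$ is orientable, then $\cH^m(E;N)=0$ for $m>0$.
\item $\cH^m(\Sph;N)(\Sph^d)\cong\Ext^{m,d}_\Gamma(\BP_*,N)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), resolve $N$ by $k$-connective lattices, so that every $C^m$ is $(e+k)$-connective. Then $\cH^m(E;N)$ is a quotient of the functor represented by $\fib(C^m\to C^{m+1})$.

For (2), note that the lattice $W\otimes_{\BP_*}\BP_*X$ is realized by $\mathbf W\otimes X$, with coaction $\psi\otimes1$.

For (3), choose a resolution $U_\bullet$ of $U$ by bounded below free modules. Then $\Gamma\otimes_{\BP_*}U_\bullet$ is a resolution by lattices, and $R^\bullet(\Gamma\otimes_{\BP_*}U_j)$ is the Amitsur complex $\BP^{\otimes(\bullet+1)}\otimes\mathbf U_j$. The action of $\BP$ on $\mathbf U_j$ contracts this complex onto $\mathbf U_j$, naturally in $U_j$. So the total complex is homotopy equivalent to $\mathbf U_\bullet\otimes E$, which lies in cohomological degrees $m\le0$.

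For (4), $E$ is a retract of $E\otimes\BP$. Apply (2) with $X=\BP$, and then (3).

For (5), augment the double complex $\pi_dR^\bullet(W_\bullet)$ by the cobar complex of $N$. Its rows are then exact, as $\Gamma$ is flat.
\end{proof}

Taking $X$ to be a sphere in (2) shows that the vanishing of $\cH^m(E;N)$ is unaffected by shifting $N$.

\subsection{Reduction modulo $I$}

\begin{proposition}\label{prop:reduction}
Let $E$ be bounded below. Suppose that $\cH^m(E;N)=0$ for all $m>0$ and all bounded below comodules $N$ of finite type with $IN=0$. Then $E$ is orientable.
\end{proposition}
\begin{proof}
We omit $E$ from the notation and let $m>0$. There are three steps, each ending in an application of Lemma \ref{lem:nakayama}.

First, let $J$ be the image of $I$ in $\BP_*/p$. The hypothesis applies to every $J^i/J^{i+1}$, so $\cH^m((\BP_*/p)/J^k)=0$ for all $k$. Thus $\cH^m(\BP_*/p)$ is a quotient of $\cH^m(J^k)$. The comodule $J^k$ is $k$-connective, so Proposition \ref{prop:H}(1) and Lemma \ref{lem:nakayama} give $\cH^m(\BP_*/p)=0$.

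Second, it follows that multiplication by $p$ is surjective on $\cH^m(\BP_*)$. Let $K$ be the $k$-skeleton of $\BP$. It is finite and its bottom cell splits off rationally, so there is a map $K\to\Sph$ whose degree on the bottom cell is a power of $p$. The induced map $\cH^m(\BP_*K)\to\cH^m(\BP_*)$ is therefore surjective. Since $\cH^m(\Gamma)=0$, the boundary map
\[\cH^{m-1}(\BP_*(\BP/K))\to\cH^m(\BP_*K)\]
is surjective too. As $\BP_*(\BP/K)$ is $k$-connective and $k$ is arbitrary, we conclude that $\cH^m(\BP_*)=0$.

Third, let $G^m$ be the image of $[-,\overline{\BP}^{\otimes m}\otimes E]\to[-,E]$. The complex $C^\bullet(E;\BP_*)$ is the Amitsur complex of $E$. So the values of $\cH^m(\BP_*)$ at the shifts of $Y$ form the $m$-line on the $E_2$-page of the Adams--Novikov spectral sequence for maps $Y\to E$. The group $G^m(Y)/G^{m+1}(Y)$ is a subquotient of this line. Hence $G^1=G^2=\cdots$. Since $\overline{\BP}$ is $1$-connective, $G^1$ is $k$-connective for every $k$, and so $G^1=0$. In particular $\overline{\BP}\otimes E\to E$ is null, and $E$ is orientable.
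\end{proof}

\section{Margolis homology and supports}\label{sec:3}

In this section we show that the hypothesis of Proposition \ref{prop:reduction} can be tested one Margolis element at a time. We then define the support and compute it on tensor products.

\subsection{Subalgebras of $\cP$}
The Hopf algebra $\cP_*=\Gamma/I\Gamma=H_*\BP$ is $\F_p[\xi_1,\xi_2,\ldots]$, with
\[|\xi_i|=2(p^i-1),\qquad\Delta\xi_i=\sum_{j=0}^i\xi_{i-j}^{p^j}\otimes\xi_j.\]
At $p=2$ these are the squares of Milnor's generators. Let $\cP$ be the dual Hopf algebra, and let $P_t^s$ be dual to $\xi_t^{p^s}$ in the monomial basis. Thus $P_1^0$ acts as $\mathrm{Sq}^2$ when $p=2$.

A \emph{module} over a subalgebra of $\cP$ will mean a graded right module that is bounded below and finite-dimensional in each degree. We grade homologically, so operations lower degree. Then $\cP$-modules are precisely the comodules $N$ of Proposition \ref{prop:reduction}. For a $\BP$-projective $X$, the $\cP$-module $\BP_*X/I$ is $H_*X$.

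Let $x=P_t^s$ belong to $\MM$, so that $s<t$. Then $\F_p[\xi_t]/(\xi_t^{p^{s+1}})$ is a quotient Hopf algebra of $\cP_*$. Its dual $\Lambda_x\subset\cP$ is a truncated divided power algebra, with basis $\gamma_i$ dual to $\xi_t^i$ for $i<p^{s+1}$. As an algebra,
\[\Lambda_x=\F_p[P_t^0,\ldots,P_t^s]/\big((P_t^0)^p,\ldots,(P_t^s)^p\big).\]
We write $\gen x=\F_p[x]/x^p$ for the subalgebra generated by $x$, and call a module \emph{$x$-free} if it is free over $\gen x$. This is the vanishing of its Margolis homology with respect to $x$.

\begin{definition}
A subalgebra $C\subset\cP$ is \emph{admissible} if it is of one of two kinds:
\begin{enumerate}
\item[(a)] a finite-dimensional sub Hopf algebra whose dual is $C_*=\cP_*/(\xi_i^{p^{e(i)}}:i\ge1)$ for some function $e\ge0$;
\item[(b)] the subalgebra generated by a subset of $\{P_t^0,\ldots,P_t^{t-1}\}$, for some $t$.
\end{enumerate}
\end{definition}

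An admissible $C$ is local and self-injective, and $\cP$ is free over it. So free, projective and injective $C$-modules coincide, and $N$ is free if and only if $\Ext^1_C(\F_p,N)=0$. The stable category of $C$-modules is triangulated. We write $\Omega$ for its syzygy functor and $\Sigma$ for the shift of internal degree.

If $C'\subset C$ and $C$ is free over $C'$, then $\Coind_{C'}^C=\Hom_{C'}(C,-)$ is exact and preserves connectivity. We allow $C=\cP$ here. For an inclusion of Hopf algebras and a $C$-module $N$ there is a projection formula
\[\Coind_{C'}^C(M)\otimes N\cong\Coind_{C'}^C(M\otimes N).\]
In general $\gen x$ is not a sub Hopf algebra of $\cP$. The following lemma is our substitute for the projection formula in that case.

\begin{lemma}\label{lem:kunneth}
Let $x=P_t^s\in\MM$, let $V_x=\Coind_{\gen x}^{\Lambda_x}\F_p$, and let $N$ be a $\Lambda_x$-module. Then $V_x\otimes N$ is $P_t^j$-free for all $j<s$. It is free over $\Lambda_x$ if and only if $N$ is $x$-free.
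\end{lemma}
\begin{proof}
Write $\xi=\xi_t$. The module $V_x$ has basis $\xi^j$ for $j<p^s$, with $\gamma_i$ acting by $\xi^j\mapsto\binom ji\xi^{j-i}$. Let $\Lambda'\subset\Lambda_x$ be the sub Hopf algebra spanned by the $\gamma_i$ with $i<p^s$. Over $\Lambda'$, the module $V_x$ is the dual of the regular module. Hence $V_x\otimes N$ is $\Lambda'$-free, which proves the first claim. Moreover, setting $\xi=0$ identifies its $\Lambda'$-invariants with $N$, with inverse
\[a\mapsto\sum_{j<p^s}(-\xi)^j\otimes a\gamma_j.\]
Apply $x=\gamma_{p^s}$ to this element and set $\xi=0$. The result is
\[\sum_{j<p^s}(-1)^ja\gamma_j\gamma_{p^s-j}=\sum_{j<p^s}(-1)^j\binom{p^s}{j}a\gamma_{p^s}=ax.\]
So the invariants are isomorphic to $N$ as a module over $\Lambda_x/\!\!/\Lambda'\cong\gen x$. The Cartan--Eilenberg spectral sequence now gives $\Ext_{\Lambda_x}(\F_p,V_x\otimes N)\cong\Ext_{\gen x}(\F_p,N)$, and the second claim follows.
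\end{proof}

\subsection{Acyclic modules}
Fix a bounded below spectrum $E$.

\begin{definition}
For an admissible $C$ and a $C$-module $N$, put
\[\cT_C(N)=\cH^1(E;\Coind_C^{\cP}N).\]
We say that $N$ is \emph{$C$-acyclic} (for $E$) if $\cT_C(\Omega^jN)=0$ for all $j\in\Z$.
\end{definition}

Coinduction carries a free $C$-module to a comodule $\cP_*\otimes U=\Gamma\otimes_{\BP_*}U$, where $U$ is a graded vector space. Proposition \ref{prop:H}(3) and the long exact sequence therefore have the following consequences.
\begin{itemize}
\item $\cT_C$ is a homological functor on the stable category. The $C$-acyclic modules form a thick subcategory, closed under $\Sigma^{\pm1}$.
\item $\cH^m(E;\Coind_C^{\cP}N)\cong\cT_C(\Omega^{1-m}N)$ for $m\ge1$.
\item Suppose that $C'\subset C$ are admissible and $C$ is free over $C'$. Then a $C'$-module $N$ is $C'$-acyclic if and only if $\Coind_{C'}^CN$ is $C$-acyclic.
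\end{itemize}

These notions depend only on the inclusion of algebras $C\subset\cP$. We may thus equip $C$ with any convenient connected cocommutative coproduct. Having done so, define an \emph{elementary quotient of degree $d$} to be a surjection of Hopf algebras $C\to D=\F_p[y]/y^p$ whose Hopf kernel $C'$ is admissible, where $y$ is primitive and lowers degree by $d$. The dual $D_*$ is $\Coind_{C'}^C\F_p$. The exact sequence
\begin{equation}\label{eq:b}
0\to\F_p\to D_*\xrightarrow{\ y\ }\Sigma^dD_*\to\Sigma^{pd}\F_p\to0
\end{equation}
defines a class $b\in\Ext_C^2(\Sigma^{pd}\F_p,\F_p)$.

\begin{lemma}\label{lem:periodicity}
A $C$-module $N$ is $C$-acyclic in each of the following cases.
\begin{enumerate}
\item $N$ is acyclic over the kernel of an elementary quotient whose class $b$ is nilpotent.
\item $N$ is acyclic over the kernels of two elementary quotients of different degrees.
\end{enumerate}
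\end{lemma}
\begin{proof}
Suppose that $N$ is acyclic over the kernel $C'$ of an elementary quotient of degree $d$. Then $D_*\otimes N\cong\Coind_{C'}^CN$ is $C$-acyclic. Tensoring \eqref{eq:b} with $N$ shows that the stable map
\[b\otimes N:\Omega^2\Sigma^{pd}N\to N\]
has $C$-acyclic cone. So do all its iterates. In case (1) some iterate is zero, and $N$ is a retract of its cone.

In case (2), let the degrees be $d_1<d_2$. For all integers $j$ and $a$ we obtain isomorphisms of functors
\[\cT_C(\Omega^j\Sigma^aN)\cong\cT_C(\Omega^{j+2}\Sigma^{a+pd_2}N)\cong\cT_C(\Omega^j\Sigma^{a+p(d_2-d_1)}N).\]
Thus $\cT_C(\Omega^jN)\cong\cT_C(\Sigma^{kp(d_2-d_1)}\Omega^jN)$ for every $k$. Since $\Omega^jN$ is bounded below, Proposition \ref{prop:H}(1) and Lemma \ref{lem:nakayama} show that this functor is zero.
\end{proof}

Let $C$ be of kind (a), with its usual coproduct. Suppose that $e(i)>0$ and that $\xi_i$ is primitive in $C_*$. Then $\xi_i^{p^{e(i)-1}}$ generates a sub Hopf algebra of $C_*$ of dimension $p$. Its dual is an elementary quotient of $C$ of degree $2p^{e(i)-1}(p^i-1)$, and the kernel is obtained by lowering $e(i)$ by one. We call this the \emph{quotient at $i$}.

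The next lemma goes back to Lin \cite{lin} and Miller--Wilkerson \cite{mw}. We include a short proof based on the detection theorem of Suslin--Friedlander--Bendel \cite[Theorem 4.3]{sfb}. That theorem says that a class in the cohomology of an infinitesimal group scheme $G$ over a field is nilpotent if, for every field extension $K$, it becomes nilpotent on pulling back along every homomorphism $\mathbb G_{a(r),K}\to G_K$. Here $\mathbb G_{a(r),K}=\Spec K[w]/w^{p^r}$ with $w$ primitive, and $r$ is at least the height of $G$.

\begin{lemma}\label{lem:nilpotent}
Let $C\neq\F_p$ be of kind (a), and let $t$ be minimal with $e(t)>0$. If $e(t)>t$, then the class $b$ of the quotient at $t$ is nilpotent.
\end{lemma}
\begin{proof}
Let $G=\Spec C_*$. A homomorphism as above is a map of Hopf algebras $C_*\otimes K\to K[w]/w^{p^r}$. Let $f$ be the image of $\xi_t$. By minimality of $t$, the reduced coproduct of $\xi_{2t}$ in $C_*$ is $\xi_t^{p^t}\otimes\xi_t$. The target is cocommutative, so
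\[f^{p^t}\otimes f=f\otimes f^{p^t}.\]
Hence $f^{p^t}$ is a scalar multiple of $f$. As $f$ is nilpotent, this forces $f^{p^t}=0$. So $\xi_t^{p^{e(t)-1}}$ maps to zero, and the composite $\mathbb G_{a(r),K}\to G_K\to(\Spec D_*)_K$ is trivial. The class $b$ is inflated from $\Spec D_*$, and therefore pulls back to zero.
\end{proof}

\begin{proposition}\label{prop:detection}
Let $C$ be admissible, and let $N$ be a $C$-module that is $\gen x$-acyclic for every $x\in\MM\cap C$. Then $N$ is $C$-acyclic.
\end{proposition}
\begin{proof}
We use induction on $\dim C$. If $C=\F_p$, every module is free.

Suppose that $C$ is of kind (b). If it has one generator, the conclusion is the hypothesis. Otherwise, give $C$ the coproduct for which the generators are primitive. Projecting onto two different generators gives elementary quotients of different degrees, and Lemma \ref{lem:periodicity}(2) applies.

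Suppose that $C$ is of kind (a), and let $t$ be minimal with $e(t)>0$. Then $\xi_t$ is primitive. If $e(t)>t$, apply Lemmas \ref{lem:nilpotent} and \ref{lem:periodicity}(1). If $e(t)\le t$ and $e(i)=0$ for all $i\ne t$, then $C$ is of kind (b).

In the remaining case, $e(t)\le t$ and there is a least $t'>t$ with $e(t')>0$. The only term that could contribute to the reduced coproduct of $\xi_{t'}$ is $\xi_t^{p^t}\otimes\xi_t$, when $t'=2t$, and this term is zero. So there are quotients at both $t$ and $t'$. Their degrees have different prime-to-$p$ parts, and Lemma \ref{lem:periodicity}(2) applies again.
\end{proof}

\begin{remark}\label{rmk:sphere}
Take $E=\Sph$. By Proposition \ref{prop:H}(5) and change of rings, $\cT_C(N)(\Sph^d)=\Ext_C^{1,d}(\F_p,N)$. So the acyclic modules for $\Sph$ are exactly the free ones. In this case Proposition \ref{prop:detection} is the classical criterion of \cite{am,mw}: $N$ is $C$-free if it is $x$-free for all $x\in\MM\cap C$.
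\end{remark}

\begin{corollary}\label{cor:detection}
If a $\cP$-module $N$ is $\gen x$-acyclic for all $x\in\MM$, then $\cH^m(E;N)=0$ for $m>0$.
\end{corollary}
\begin{proof}
Let $C_r$ be the subalgebra of kind (a) with $e(i)=\max(r-i,0)$. These subalgebras exhaust $\cP$. There are exact sequences
\[0\to N\to\Coind_{C_r}^{\cP}N\to Q_r\to0\]
in which the connectivity of $Q_r$ tends to infinity. By Proposition \ref{prop:detection}, $\cH^m$ vanishes on the middle term for $m>0$. So $\cH^m(E;N)$ is a quotient of $\cH^{m-1}(E;Q_r)$ for every $r$. Apply Proposition \ref{prop:H}(1) and Lemma \ref{lem:nakayama}.
\end{proof}

\subsection{The support}

\begin{definition}
The \emph{support} of a bounded below spectrum $E$ is
\[\supp(E)=\{x\in\MM:\F_p\text{ is not }\gen x\text{-acyclic for }E\}.\]
\end{definition}

Over $\gen x$, the module $\Omega^2\F_p$ is a shift of $\F_p$. Thus $x\in\supp(E)$ if and only if $\cH^m(E;\Coind_{\gen x}^{\cP}\F_p)\neq0$ for some $m>0$.

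\begin{lemma}\label{lem:cyclic}
An $\gen x$-module $N$ is $\gen x$-acyclic if and only if $N$ is free or $x\notin\supp(E)$.
\end{lemma}
\begin{proof}
Every module is a sum of shifts of the cyclic modules $M_j=\F_p[x]/x^j$, where $1\le j\le p$. Free modules are acyclic.

Suppose that $\F_p$ is acyclic. Then so is every finite-dimensional module. For each $k$, an arbitrary module $M$ is the sum of a finite-dimensional module and a $k$-connective one. So $\cT_{\gen x}(M)=0$ by Proposition \ref{prop:H}(1) and Lemma \ref{lem:nakayama}, and all modules are acyclic.

Conversely, suppose that $N$ is acyclic and not free. Then some $M_j$ with $j<p$ is acyclic. If $j>1$, there is an exact sequence, with shifts suppressed,
\[0\to M_j\to M_{j-1}\oplus M_{j+1}\to M_j\to0.\]
It shows that $M_{j-1}$ is acyclic. By descending induction, so is $M_1=\F_p$.
\end{proof}

\begin{theorem}\label{thm:support}
Let $E$ be a bounded below spectrum and let $X$ be a $\BP$-projective.
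\begin{enumerate}
\item $E$ is orientable if and only if $\supp(E)=\emptyset$.
\item $\supp(X)=\{x\in\MM:H_*X\text{ is not }x\text{-free}\}$.
\item $\supp(E\otimes X)=\supp(E)\cap\supp(X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
An orientable spectrum has empty support by Proposition \ref{prop:H}(4). If $\supp(E)=\emptyset$, then Lemma \ref{lem:cyclic} and Corollary \ref{cor:detection} verify the hypothesis of Proposition \ref{prop:reduction}. This proves (1).

We claim that $x\notin\supp(E\otimes X)$ if and only if $x\notin\supp(E)$ or $H_*X$ is $x$-free. Since $\supp(\Sph)=\MM$ by Remark \ref{rmk:sphere}, the claim gives (2), and then (3).

Write $x=P_t^s$, $\Lambda=\Lambda_x$ and $M=V_x\otimes H_*X$. By Proposition \ref{prop:H}(2) and the projection formula, the functor $\cT_\Lambda$ for $E\otimes X$ is the functor $\cT_\Lambda(-\otimes H_*X)$ for $E$. Now $x\notin\supp(E\otimes X)$ if and only if $V_x$ is $\Lambda$-acyclic for $E\otimes X$. This is therefore equivalent to $M$ being $\Lambda$-acyclic for $E$. In the rest of the proof, acyclicity refers to $E$.

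We show that $M$ is $\Lambda$-acyclic if and only if it is $\gen x$-acyclic. By Lemma \ref{lem:kunneth}, $M$ is $P_t^j$-free for $j<s$, so the ``if'' direction follows from Proposition \ref{prop:detection}. For the other direction, give $\Lambda$ the coproduct for which all the $P_t^j$ are primitive. Then $\gen x$ is a sub Hopf algebra, and the projection formula shows that $\Coind_{\gen x}^\Lambda M$ has a finite filtration whose quotients are shifts of $M$. So if $M$ is $\Lambda$-acyclic, then $\Coind_{\gen x}^\Lambda M$ is too, which means that $M$ is $\gen x$-acyclic.

By Lemma \ref{lem:cyclic}, $M$ is $\gen x$-acyclic if and only if $x\notin\supp(E)$ or $M$ is $x$-free. Finally, Remark \ref{rmk:sphere} shows that $M$ is $x$-free if and only if it is $\Lambda$-free. By Lemma \ref{lem:kunneth}, this holds if and only if $H_*X$ is $x$-free.
\end{proof}

\section{Wood equivalences for bounded below spectra}\label{sec:4}

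By Theorem \ref{thm:support}, two $\BP$-projectives with the same support make the same bounded below spectra orientable. In this section we apply this to $\T(n)$ and a finite complex, and then prove a converse.

\subsection{The complexes $F_n$}
The homology of $\T(n)$ is the sub Hopf algebra $\F_p[\xi_1,\ldots,\xi_n]$ of $\cP_*$ (see \cite[Section 3.1]{carrick}). For $t>n$, the operation $P_t^s$ acts as zero on every comodule over this Hopf algebra. For $t\le n$, put $\Lambda(t)=\Lambda_{P_t^{t-1}}$. Then $H_*\T(n)$ surjects onto the dual of $\Lambda(t)$, so it is $\Lambda(t)$-free by the Milnor--Moore theorem. Hence
\begin{equation}\label{eq:Tn}
\supp(\T(n))=\{P_t^s\in\MM:t>n\}.
\end{equation}

\begin{corollary}\label{cor:defect}
A bounded below spectrum $E$ has finite chromatic defect if and only if $\supp(E)$ is finite. In that case $\Phi(E)=p^n$, where $n$ is the largest $t$ such that some $P_t^s$ lies in $\supp(E)$, or $n=0$ if the support is empty.
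\end{corollary}
\begin{proof}
Combine \eqref{eq:Tn} with Theorem \ref{thm:support}.
\end{proof}

In particular, the defect of a $\BP$-projective can be read off from its Margolis homology. To replace $\T(n)$ by a finite complex we use Smith's construction \cite[Appendix C]{orange}. We apply it to a skeleton of $\T(n)$, so that the operations $P_t^s$ with $t>n$ continue to act trivially.

\begin{proposition}\label{prop:Fn}
For each $n\ge0$ there is a nonzero finite complex $F_n$ with cells in even dimensions such that $\supp(F_n)=\supp(\T(n))$.
\end{proposition}
\begin{proof}
We first recall Smith's idempotent. For $m\ge1$, let $\lambda$ be the partition of $k=(p-1)\binom{m+1}2$ with parts $(p-1)m,(p-1)(m-1),\ldots,p-1$. Its hook lengths are prime to $p$, so its Young idempotent $\varepsilon$ lies in $\Z_{(p)}[\Sigma_k]$. For an $\F_p$-vector space $U$, the dimension of $\varepsilon U^{\otimes k}$ is that of the Schur functor $S_\lambda(\mathbb Q^{\dim U})$. So $\varepsilon U^{\otimes k}\neq0$ if and only if $\dim U\ge m$.

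Fix $1\le t\le n$. Choose a skeleton $K$ of $\T(n)$, in an even cell structure, so large that $H_*K$ contains a nonzero free $\Lambda(t)$-submodule. This submodule is a summand; let $U$ be a complement. Take $m=\dim U+1$, and let $K_t$ be the retract of $K^{\otimes k}$ defined by $\varepsilon$. It is nonzero because $\dim H_*K\ge m$.

As a $\Lambda(t)$-module, $(H_*K)^{\otimes k}$ is the direct sum of $U^{\otimes k}$ and a free module, and both summands are $\Sigma_k$-stable. Since $\varepsilon$ kills the first summand, $H_*K_t$ is $\Lambda(t)$-free.

Let $F_n=K_1\otimes\cdots\otimes K_n$, with $F_0=\Sph$. Its homology is nonzero, even, and $\Lambda(t)$-free for every $t\le n$. It is also a comodule over $\F_p[\xi_1,\ldots,\xi_n]$, so it is not $P_t^s$-free for any $t>n$.
\end{proof}

\begin{theorem}\label{thm:wood}
Let $E$ be bounded below. Then $\Phi(E)\le p^n$ if and only if $E\otimes F_n$ is orientable. In particular, $E$ is Wood-type if and only if it has finite chromatic defect.
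\end{theorem}
\begin{proof}
By Theorem \ref{thm:support} and Proposition \ref{prop:Fn}, the spectra $E\otimes\T(n)$ and $E\otimes F_n$ have the same support. So one is orientable if and only if the other is. This proves the first statement, and shows that spectra of finite defect are Wood-type. The reverse implication is \cite[Corollary 2.35]{carrick}.
\end{proof}

\begin{example}
The $2(p-1)^2$-skeleton of $\BP$ has homology $\F_p\{1,\xi_1,\ldots,\xi_1^{p-1}\}$. This is $P_1^0$-free, and the other elements of $\MM$ act as zero. So we may take this $p$-cell complex for $F_1$. At $p=2$, a bounded below spectrum $E$ therefore has defect at most $2$ if and only if $E\otimes C(\eta)$ is orientable.
\end{example}

\begin{corollary}
For each $n$ there is an integer $c(n)$ such that every bounded below spectrum $E$ with $\Phi(E)\le p^n$ has $\BP$-nilpotence exponent at most $c(n)$. Moreover, $L_h^fE\to L_hE$ is an equivalence for every height $h$.
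\end{corollary}
\begin{proof}
The complex $F_n$ has type zero. By the thick subcategory theorem \cite{hs}, $\Sph$ is a retract of a spectrum built from some finite number $c(n)$ of shifts of $F_n$ by cofiber sequences. Tensoring with $E$ gives the bound. The spectra on which $L_h^f\to L_h$ is an equivalence form a thick subcategory. It contains all $\BP$-modules, and hence $E$.
\end{proof}

\subsection{Which complexes give Wood equivalences}
We now show that every element of $\MM$ imposes a condition.

\begin{construction}
Let $x\in\MM$ have degree $d$. Viewed as a functional on $H_*\BP=\cP_*$, it defines a map $\theta_x:\BP\to\Sigma^d\HF$. Let $E_x$ be the fiber of $\theta_x$. It is a connective spectrum of finite type.
\end{construction}

\begin{proposition}\label{prop:Ex}
For a $\BP$-projective $X$, the spectrum $E_x\otimes X$ is orientable if and only if $H_*X$ is $x$-free.
\end{proposition}
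\begin{proof}
Write $N=H_*X$ and $\Lambda=\Lambda_x$. On $\BP$-homology, $\theta_x$ is the reduction $\Gamma\to\cP_*$ followed by
\[\varphi=(1\otimes x)\Delta:\cP_*\to\Sigma^d\cP_*.\]
The map $\varphi$ is coinduced from the action of $x$ on the dual of $\gen x$. So its kernel and cokernel are shifts of $\Coind_\Lambda^{\cP}V_x$, and its image has a finite filtration by such shifts.

Suppose that $E_x\otimes X$ is orientable. The odd-degree part of $\BP_*E_x$ is a comodule summand, and it is a shift of the cokernel of $\varphi$. Therefore a shift of $\Coind_\Lambda^{\cP}(V_x\otimes N)$ is a summand of $\BP_*(E_x\otimes X)$, which is a retract of an extended comodule. By change of rings, $\Ext_\Lambda^1(\F_p,V_x\otimes N)=0$. Lemma \ref{lem:kunneth} shows that $N$ is $x$-free.

Conversely, suppose that $N$ is $x$-free. By Lemma \ref{lem:kunneth}, the kernel, image and cokernel of $\varphi\otimes N$ are cofree $\cP_*$-comodules, say on graded vector spaces $U_0$, $U_1$ and $U_2$. So there are isomorphisms of comodules
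\[\alpha:\cP_*\otimes N\to\cP_*\otimes(U_0\oplus U_1),\qquad\beta:\Sigma^d\cP_*\otimes N\to\cP_*\otimes(U_1\oplus U_2)\]
under which $\varphi\otimes N$ is zero on $\cP_*\otimes U_0$ and the identity on $\cP_*\otimes U_1$.

We realize these by maps of spectra. Let $\BP\{U\}$ and $\HF\{U\}$ denote sums of shifts indexed by a basis of $U$. In our situation these sums are also products. The map $\alpha$ is determined by a family of classes in $H^*(\BP\otimes X)$. They lift to $\BP$-cohomology, because $\BP\otimes X$ is a sum of shifts of $\BP$. We obtain a map
\[\tilde\alpha:\BP\otimes X\to\BP\{U_0\oplus U_1\}\]
inducing $\alpha$ on mod $p$ homology. It is an equivalence, as both sides are bounded below and of finite type.

Similarly, $\beta$ is determined by a family of functionals on $\BP_*(\Sigma^d\HF\otimes X)$. This group embeds in $H_*(\Sigma^d\HF\otimes X)$, so the functionals extend. We obtain a map
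\[\tilde\beta:\Sigma^d\HF\otimes X\to\HF\{U_1\oplus U_2\}\]
inducing $\beta$ on $\BP$-homology, and it too is an equivalence.

A map from a $\BP$-projective to a product of shifts of $\HF$ is determined by its effect on $\BP$-homology. So $\tilde\beta\circ(\theta_x\otimes X)\circ\tilde\alpha^{-1}$ is zero on $\BP\{U_0\}$, and on $\BP\{U_1\}$ it is the Thom reduction to $\HF\{U_1\}$. This is a map of $\BP$-modules. Its fiber $E_x\otimes X$ is therefore orientable.
\end{proof}

\begin{corollary}\label{cor:exponent2}
For $x=P_t^s\in\MM$, the spectrum $E_x$ has chromatic defect $p^t$ and $\BP$-nilpotence exponent $2$.
\end{corollary}
\begin{proof}
For the defect, take $X=\T(n)$ and use \eqref{eq:Tn}. The exponent is at most $2$ because $E_x$ is the fiber of a map between orientable spectra. It exceeds $1$ because the defect does.
\end{proof}

\begin{theorem}\label{thm:compare}
For $\BP$-projectives $X$ and $X'$, the following are equivalent.
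\begin{enumerate}
\item For every bounded below $E$, if $E\otimes X$ is orientable then so is $E\otimes X'$.
\item $\supp(X')\subset\supp(X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
That (2) implies (1) follows from Theorem \ref{thm:support}. Assume (1), and let $x\notin\supp(X)$. By Proposition \ref{prop:Ex}, $E_x\otimes X$ is orientable. Hence so is $E_x\otimes X'$, and the same proposition gives $x\notin\supp(X')$.
\end{proof}

Taking $X=\T(n)$ gives the following.

\begin{corollary}\label{cor:universal}
Let $F$ be a finite $\BP$-projective. Then $E\otimes F$ is orientable for all bounded below $E$ with $\Phi(E)\le p^n$ if and only if $H_*F$ is $P_t^s$-free for all $s<t\le n$.
\end{corollary}

Likewise, the finite $\BP$-projectives that can serve as $F_n$ in Theorem \ref{thm:wood} are exactly those whose support is \eqref{eq:Tn}.

\begin{example}
At $p=2$, the spectrum $\mathrm{tmf}$ has defect $4$ and becomes orientable after tensoring with an eight-cell complex $D\mathcal A(1)$ of dimension $12$ \cite{mathew}. The operation $P_2^1$ has degree $12$, so $H_*D\mathcal A(1)$ is not $P_2^1$-free. Thus $D\mathcal A(1)$ does not serve for all bounded below spectra of defect $4$. It fails for $E_{P_2^1}$.
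\end{example}

\section{Ring spectra that are not bounded below}\label{sec:5}

In this section we show that the boundedness hypothesis in Theorem \ref{thm:wood} is needed, even for $\BP$-nilpotent ring spectra.

\begin{remark}\label{rmk:acyclic}
Ravenel proved that the Bousfield class of $\X(p)$ is strictly smaller than that of $\Sph$ \cite[Theorem 3.1]{rav84}. So there is a nonzero $E$ with $E\otimes\X(p)=0$, and then $\Phi(E)\le p$. Such an $E$ is $\BP$-acyclic. It is therefore not $\BP$-nilpotent, and not Wood-type. By the nilpotence theorem it is not a ring spectrum.
\end{remark}

Our examples are modeled on a construction from affine geometry. The line with doubled origin carries $\mathbb G_a$-torsors whose total spaces, the Danielewski surfaces, are affine. Yet every nonzero vector bundle on it has nonzero first cohomology. We arrange for $\X(p^n)$ to play the part of the torsor, and for finite complexes to play the part of the vector bundles.

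\begin{construction}
Fix $n\ge1$ and put $q=p^n$. Let $\mathrm{MUP}$ be the Thom spectrum of $\Z\times\mathrm{BU}$, and let $A=\HF\otimes_{\MU}\mathrm{MUP}$. This is an $\mathbb E_\infty$-ring with $\pi_*A=\F_p[z^{\pm1}]$, where $|z|=-2$.

Following Lurie \cite[Section 3.4]{lurie}, let $\Sph[z]=\bigoplus_{k\ge0}\Sph^{-2k}$ be the Thom spectrum of the $\mathbb E_2$-map
\[\Z_{\le0}\subset\Z\simeq\Omega^2\mathrm{BU}(1)\to\Omega^2\mathrm{BU}\simeq\Z\times\mathrm{BU}.\]
It comes with $\mathbb E_2$-maps $\Sph[z]\to\mathrm{MUP}\to A$, and we take $z\in\pi_{-2}A$ to be the image of the generator. Put $B=\MU\otimes\Sph[z]$, so that $\pi_*B=\MU_*[z]$.

Let $y$ be the complex orientation of $A$ coming from $\HF$, and let
\[y'=y+z^{1-q}y^q.\]
Both orientations have the additive formal group law. So both of the corresponding ring maps $f_0,f_1:\MU\to A$ kill the elements of positive degree in $\MU_*$. Chadwick and Mandell proved that every ring map from $\MU$ to an $\mathbb E_2$-ring with even homotopy lifts to an $\mathbb E_2$-map \cite[Theorem 1.2]{cm}. Choose such lifts. We obtain $\mathbb E_2$-maps
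\[g_i:B=\MU\otimes\Sph[z]\to A\otimes A\to A,\qquad i=0,1,\]
using $f_i$ on the first factor. Define $R_n$ to be the pullback $B\times_AB$ of $\mathbb E_2$-rings along $g_0$ and $g_1$.
\end{construction}

For any spectrum $K$ there is an exact sequence
\begin{equation}\label{eq:MV}
\pi_*(B\otimes K)^{\oplus2}\xrightarrow{\ g_0-g_1\ }\pi_*(A\otimes K)\xrightarrow{\ \partial_K\ }\pi_{*-1}(R_n\otimes K).
\end{equation}

\begin{lemma}\label{lem:onto}
For $K=\X(m)$, the map $g_0-g_1$ in \eqref{eq:MV} is surjective when $q\le m\le\infty$, and is not surjective when $m=q-1$.
\end{lemma}
\begin{proof}
Let $w\in\X(m)^2(\CP^m)$ be the canonical class. In the $(A\otimes\X(m))$-cohomology of $\CP^m$, write
\[w=\sum_{i<m}b_i\,y^{i+1}=\sum_{i<m}b_i'\,(y')^{i+1},\qquad b_0=b_0'=1.\]
By the Thom isomorphism, each of the families $(b_i)_{0<i<m}$ and $(b_i')_{0<i<m}$ is a set of polynomial generators for $\pi_*(A\otimes\X(m))$ over $\F_p[z^{\pm1}]$. The images of $g_0$ and $g_1$ are the subrings
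\[S_0=\F_p[z][b_i:0<i<m],\qquad S_1=\F_p[z][b_i':0<i<m].\]
Comparing coefficients gives $b_i=b_i'$ for $i<q-1$. If $m=q-1$, then $S_0=S_1$, and this ring does not contain $z^{-1}$.

If $m\ge q$, the coefficient of $y^q$ gives $b_{q-1}=b_{q-1}'+z^{1-q}$. Hence
\[u=z^{q-1}b_{q-1}=1+z^{q-1}b_{q-1}'\]
lies in $S_0\cap S_1$. Let $a\in\pi_*(A\otimes\X(m))$. For large $k$, the element $z^{(q-1)k}a$ lies in both $S_0$ and $S_1$. So $u^ka\in S_0$ and $(u-1)^ka\in S_1$. The elements $u^k$ and $(u-1)^k$ generate the unit ideal of $\F_p[u]$, and therefore $a\in S_0+S_1$.
\end{proof}

\begin{theorem}\label{thm:ring}
The $\mathbb E_2$-ring $R_n$ has chromatic defect $p^n$ and $\BP$-nilpotence exponent $2$, and it is not Wood-type.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:onto}, $\pi_*(R_n\otimes\X(q))$ embeds in $\pi_*(B\otimes\X(q))^{\oplus2}$, which is concentrated in even degrees. A homotopy commutative ring spectrum with even homotopy is complex-orientable, so $\Phi(R_n)\le q$.

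Let $K$ be a $\BP$-projective such that $R_n\otimes K$ is orientable. We claim that $\partial_K=0$. The spectrum $K\otimes\MU$ is a sum of shifts of $\MU$, so the case $m=\infty$ of Lemma \ref{lem:onto} gives $\partial_{K\otimes\MU}=0$. By naturality, the Hurewicz map
\[\pi_*(R_n\otimes K)\to\pi_*(R_n\otimes K\otimes\MU)\]
kills the image of $\partial_K$. Orientability makes this map injective, which proves the claim. Thus $g_0-g_1$ is surjective for $K$.

By Lemma \ref{lem:onto}, this rules out $K=\X(q-1)$. So $\Phi(R_n)=q$.

It also rules out every nonzero finite $\BP$-projective $F$. Indeed, $\pi_*(B\otimes F)$ is finitely generated over $\MU_*[z]$, so the image of $g_0-g_1$ is a finitely generated $\F_p[z]$-module. But $\pi_*(A\otimes F)$ is a nonzero free $\F_p[z^{\pm1}]$-module, which is not finitely generated over $\F_p[z]$. Hence $R_n$ is not Wood-type.

Finally, $R_n$ is the fiber of a map $B\oplus B\to A$ between orientable spectra and is not itself orientable. Its exponent is therefore $2$.
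\end{proof}

\begin{remark}
A module over a Wood-type ring spectrum is Wood-type. By Theorem \ref{thm:wood}, the connective cover of $R_n$ must therefore have infinite chromatic defect.
\end{remark}

\begin{thebibliography}{99}

\bibitem{am} J. F. Adams and H. R. Margolis, \emph{Modules over the Steenrod algebra}, Topology \textbf{10} (1971), 271--282.

\bibitem{carrick} C. Carrick, \emph{Chromatic defect, Wood's theorem and higher real $K$-theories}, Geom. Topol. \textbf{30} (2026), 1051--1108. arXiv:2402.17519.

\bibitem{cm} S. G. Chadwick and M. A. Mandell, \emph{$E_n$ genera}, Geom. Topol. \textbf{19} (2015), 3193--3232.

\bibitem{hs} M. J. Hopkins and J. H. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. (2) \textbf{148} (1998), 1--49.

\bibitem{hovey} M. Hovey, \emph{Homotopy theory of comodules over a Hopf algebroid}, Contemp. Math. \textbf{346} (2004), 261--304.

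\bibitem{ks} M. Kashiwara and P. Schapira, \emph{Categories and sheaves}, Grundlehren Math. Wiss. 332, Springer, 2006.

\bibitem{lin} W.-H. Lin, \emph{Cohomology of sub-Hopf-algebras of the Steenrod algebra}, J. Pure Appl. Algebra \textbf{10} (1977), 101--113.

\bibitem{lmn} S. Linskens, L. Meier and F. Neugebauer, \emph{Classifying equivariant cohomology theories via spectral algebraic geometry}, arXiv:2612.04143.

\bibitem{lurie} J. Lurie, \emph{Rotation invariance in algebraic $K$-theory}, preprint, 2015.

\bibitem{mathew} A. Mathew, \emph{The homology of tmf}, Homology Homotopy Appl. \textbf{18} (2016), no.~2, 1--29.

\bibitem{mnn} A. Mathew, N. Naumann and J. Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017), 994--1084.

\bibitem{mw} H. Miller and C. Wilkerson, \emph{Vanishing lines for modules over the Steenrod algebra}, J. Pure Appl. Algebra \textbf{22} (1981), 293--307.

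\bibitem{palmieri} J. H. Palmieri, \emph{Stable homotopy over the Steenrod algebra}, Mem. Amer. Math. Soc. \textbf{151} (2001), no.~716.

\bibitem{rav84} D. C. Ravenel, \emph{Localization with respect to certain periodic homology theories}, Amer. J. Math. \textbf{106} (1984), 351--414.

\bibitem{green} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem{orange} D. C. Ravenel, \emph{Nilpotence and periodicity in stable homotopy theory}, Ann. of Math. Stud. 128, Princeton University Press, 1992.

\bibitem{sfb} A. Suslin, E. M. Friedlander and C. P. Bendel, \emph{Support varieties for infinitesimal group schemes}, J. Amer. Math. Soc. \textbf{10} (1997), 729--759.

\end{thebibliography}
\end{document}
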